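\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.85in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{{\cal D}}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\title{\sf The All-Orders Limit of Renormalization-Group Improved\\ Radiative Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leading-logarithm summation predicts a Higgs boson mass of 216 GeV for radiatively broken electroweak symmetry. Subleading logarithms, evaluated in the $O(4)$ scalar sector, lower this mass to 165 GeV at five loops, and the sequence has been extrapolated to a limit of 124 GeV. We analyse the summation at arbitrary subleading order $p$. If the renormalization-group (RG) coefficients keep the sign pattern they have through five loops, every predicted scalar couplant $y=\lambda/4\pi^2$ is below $\ee/[6(p+1)]$. If they obey a factorial bound that is much weaker at large order than the instanton estimate, then, whatever their signs, there is no positive solution at large odd $p$ and exactly one at large even $p$. The corresponding Higgs mass tends to zero as $433\,{\rm GeV}/\sqrt p$. This law holds without assumption when the five-loop RG functions are taken as input. We also sum all orders of logarithms, for any number of couplants, as a single integral along the RG trajectory. With one-loop RG functions and perturbative infrared boundary values, the sum has no electroweak minimum when the scalar, $t$-quark and three gauge couplants are all retained. In scalar electrodynamics it preserves the Coleman--Weinberg solution and eliminates the strong-couplant phase.
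\end{abstract}

\section{Introduction: Radiative Symmetry Breaking at Large Scalar Couplant}

Coleman and Weinberg \cite{CW} showed that loop corrections can give a vacuum expectation value $v$ to a scalar field with no tree-level mass, and that the mass of the scalar is then calculable. Let the tree potential be $\lambda\phi^4/4=\pi^2y\phi^4$. In the Coleman--Weinberg (CW) scheme the couplant $y$ is defined by
\begin{equation}
V''''(\mu)=24\pi^2y .
\label{cw}
\end{equation}
With the renormalization scale set to $\mu=v$, the couplant and the scalar mass follow from
\begin{equation}
V'(v)=0,\qquad m_\phi^2=V''(v).
\label{min}
\end{equation}

Elias, Mann, McKeon and Steele \cite{EMMS} applied these conditions to the sum of all leading logarithms (LL), supplemented by a finite $\phi^4$ counterterm. For radiatively broken electroweak symmetry (RBEWS), with $v=246$ GeV, they obtained $y=0.0538$ and $m_\phi=216$ GeV. The mass becomes 218 GeV when the electroweak gauge couplants are included, and 221 GeV in the $O(4)$ scalar sector alone. For massless scalar electrodynamics (MSED) they found a second, strong-$\lambda$ phase in addition to the solution of Ref.\ \cite{CW}.

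The $(p+1)$-loop RG functions were later shown to determine the N$^p$LL terms, which lie $p$ orders below the leading logarithms \cite{unique}. Let $V_p$ be the potential summed through this order, with its own counterterm, and let $y_p>0$ and $m_p$ be the resulting predictions. In the scalar sector there is no solution for $p=1$ or $3$, while $m_4=165$ GeV \cite{seven,five,SW}. Two incompatible limits have been proposed for this sequence. Chishtie, Hanif, Jia, McKeon and Sherry \cite{five} read the values for $p\le4$ as evidence that $y_p\to0$. They connected this with an argument for a flat potential \cite{flat}, in which $V'(v)=0$ is imposed as an identity in the couplant. Steele and Wang \cite{SW} used Pad\'e estimates and an averaging of successive orders to reach 150 GeV at seven loops and 141 GeV at nine. From a geometric fit they conjectured that $m_p\to124$ GeV and $y_p\to0.0236$, a mass close to that of the observed Higgs boson.

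In the present paper we treat all $p$ at once. Our main result is that, under the conditions on the RG coefficients given in Section 6, solutions at large order exist only for even $p$ and obey
\begin{equation}
y_p\sim\frac{\ee}{6p},\qquad
m_p^2\sim\frac{4\pi^2\ee}{\ee^2+6\ee+11}\,\frac{v^2}{p}\cong\frac{(433\ {\rm GeV})^2}{p},
\label{main}
\end{equation}
where $\ee=2.718\ldots$. We prove that the conditions hold for the five-loop RG functions. For the exact RG functions they are a hypothesis on the higher coefficients, whose status is discussed in Section 8.

In Section 2 we sum all orders of logarithms for an arbitrary number of couplants. Two ingredients are known. The expression of $V''''$ through the running couplant is from Section V of Ref.\ \cite{CW}. The factorized form of Eq.\ (\ref{cw}), its partial fractions, and its solution by quadrature for one couplant (with undetermined constants) are from Section IV of Ref.\ \cite{five}. In Sections 3 and 4 we use the sum to show that neither large-couplant solution of Ref.\ \cite{EMMS} survives. This extends to all subleading logarithms of the CW scheme, and to the two gauge theories, the familiar observation that LL improvement removes the one-loop minimum of pure $\phi^4$ theory \cite{CW,MN}.

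The absence of a minimum in the sum does not by itself tell us what the truncations $V_p$ predict, because the series diverges. In Section 5 we obtain a recursion relation for these truncations, and from it a bound on $y_p$ at each finite order. In Section 6 we find the large-order behaviour of the recursion, and in Section 7 we derive Eq.\ (\ref{main}). Section 8 compares the results with the published masses.

\section{RG-Equation and the Summation of All Subleading Logarithms}

Let $g=(y,\ldots)$ denote the couplants, and write $V=\pi^2\phi^4S(g,\ell)$ with $\ell=\log(\phi/\mu)$. The N$^p$LL terms of $S$ are those whose degree in $g$ exceeds their degree in $\ell$ by $p+1$. The RG equation $(\mu\partial_\mu+\sum_i\beta_i\partial_{g_i}-\gamma\phi\partial_\phi)V=0$ is equivalent to
\begin{equation}
\frac{\partial S}{\partial\ell}=\D S,\qquad
\D=\sum_iB_i\frac{\partial}{\partial g_i}-4G,\qquad
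B_i=\frac{\beta_i}{1+\gamma},\quad G=\frac{\gamma}{1+\gamma}.
\label{rge}
\end{equation}
We refer to $B_i$ and $G$ as the RG functions. Their one-loop terms give the RG equations solved in Ref.\ \cite{EMMS}. In Sections 2--4 they are taken to be smooth functions whose Taylor series are the loop expansions.

Four derivatives of $V$ give
\begin{equation}
f(\ell)\equiv\frac{V''''}{24\pi^2}=\frac{1}{24}P(\partial_\ell)S,\qquad
P(D)=(D+1)(D+2)(D+3)(D+4).
\label{P}
\end{equation}
The function $f$ also satisfies Eq.\ (\ref{rge}), and $f(0)=y$ by Eq.\ (\ref{cw}). Hence
\begin{equation}
f(\ell)=Z(\ell)\,\bar y(\ell),\qquad
Z(\ell)=\exp\Big[-4\int_0^\ell G(\bar g(t))\,dt\Big],\qquad
\frac{d\bar g_i}{d\ell}=B_i(\bar g),\quad\bar g(0)=g .
\label{f}
\end{equation}
Since $\D$ raises the degree in $g$, the operator $P(\D)$ is invertible on formal power series. The perturbative solution is therefore unique:
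\begin{equation}
S=\frac{24}{P(\partial_\ell)}f=\sum_{n=0}^\infty(-1)^nc_nf^{(n)}(\ell),\qquad
c_n=4-\frac{6}{2^n}+\frac{4}{3^n}-\frac{1}{4^n}.
\label{formal}
\end{equation}
With one-loop RG functions, the $n$th term is exactly the N$^n$LL sum. For example, $c_1=25/12$ reproduces the constant $-25/6$ that accompanies $\log(\phi^2/\mu^2)$ in the one-loop potential. Because $c_n\to4$, the terms are unbounded whenever $f$ has a singularity at finite $\ell$, such as a Landau pole.

To sum the series, choose a field value $\phi_0=\mu\ee^{-T}$ down to which the trajectory is regular, and integrate $V''''$ four times from $\phi_0$ with vanishing constants:
\begin{equation}
S_T(\ell)=\int_0^{\ell+T}4\ee^{-t}(1-\ee^{-t})^3f(\ell-t)\,dt .
\label{sum}
\end{equation}
Now put $g=\epsilon\hat g$, $\ell=\hat\ell/\epsilon$ and $T=\hat T/\epsilon$. Hold the hatted quantities fixed, with $-\hat T<\hat\ell$ both inside the interval on which the one-loop trajectory is regular. The N$^p$LL terms are then those of order $\epsilon^{p+1}$. The rescaled flow equations are smooth at $\epsilon=0$, so $f^{(n)}=\Ord(\epsilon^{n+1})$ uniformly over the range of integration. We expand $f(\ell-t)$ through order $t^p$ and use
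\begin{equation}
\int_0^\infty4\ee^{-t}(1-\ee^{-t})^3\,\frac{t^n}{n!}\,dt=c_n .
\end{equation}
The Taylor remainder contributes at most $c_{p+1}\sup|f^{(p+1)}|$, and extending the moments to infinity changes them by terms exponentially small in $1/\epsilon$. Thus $S_T$ differs from the first $p+1$ terms of Eq.\ (\ref{formal}) by $\Ord(\epsilon^{p+2})$. The integral (\ref{sum}) reproduces the N$^p$LL sum for every $p$.

Any other solution of Eqs.\ (\ref{cw}) and (\ref{rge}) differs from this one by a cubic polynomial in $\phi$. To allow for this freedom, define dimensionless boundary values $Y_k$ by
\begin{equation}
V'(\phi_0)=4\pi^2\phi_0^3Y_1,\qquad V''(\phi_0)=12\pi^2\phi_0^2Y_2,\qquad V'''(\phi_0)=24\pi^2\phi_0Y_3 .
\end{equation}
With $\mu=v$ and $\delta=\ee^{-T}$, Taylor's formula gives the exact relation
\begin{gather}
\frac{V'(v)}{4\pi^2v^3}=I+\delta^3Y_1+3\delta^2(1-\delta)Y_2+3\delta(1-\delta)^2Y_3,
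\label{slope}\\
I\equiv3\int_\delta^1(1-\xi)^2f(\log\xi)\,d\xi .
\label{I}
\end{gather}
The slope at $v$ is thus an average, with positive weights, of the $Y_k$ and of $f$ over field values below $v$. The $Y_k$ have total weight $1-(1-\delta)^3\le3\delta$. In massless perturbation theory $Y_k=f(-T)$, up to terms quadratic in the couplants at $\phi_0$. An explicit mass of order $v$ would instead make $Y_1$ and $Y_2$ of order $\delta^{-2}$.

\section{Analysis of the All-Orders MSED Effective Potential}

In the conventions of Ref.\ \cite{EMMS}, the MSED potential carries an extra overall factor $1/6$, which does not affect the equations for $S$. With $x=\alpha/\pi$, the one-loop RG functions are
\begin{equation}
B_y=\tfrac56y^2-3xy+9x^2,\qquad B_x=\tfrac16x^2,\qquad G=-\tfrac34x .
\end{equation}
Neither $\bar x$ nor $Z$ depends on $y$. Solutions of the first-order equation for $\bar y$ cannot cross, so $f(\ell)$ is strictly increasing in $y$ at each $\ell$, and so is $I$. If the $Y_k$ are nondecreasing in $y$, as are the choices $Y_k=0$ and $Y_k=f(-T)$, then Eq.\ (\ref{slope}) vanishes for {\it at most one} $y$ at each $x$.

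For small $x$ it is enough to assume that the $Y_k$ are bounded by a fixed constant. Take $T=x^{-1/2}$, so that their contribution to Eq.\ (\ref{slope}) is smaller than any power of $x$. For $0\le y\le20x^2$ and $-T\le\ell\le0$, the flow equations give $\bar x/x=1+\Ord(x|\ell|)$, $Z=1+\Ord(x|\ell|)$ and $\bar y=\Ord(x^2(1+|\ell|))$. Since $f'=Z(\frac56\bar y^2+9\bar x^2)$, we find uniformly in this range that
\begin{equation}
f(\ell)=y+9x^2\ell+\Ord\big(x^3(1+|\ell|)^2\big),\qquad I=y-\tfrac{33}{2}x^2+\Ord(x^3).
\end{equation}
A trajectory with $y>20x^2$ is also regular on $[-T,0]$. It lies above the trajectory with $y=20x^2$, and below its own initial value because $B_y>0$. By monotonicity it has $I\ge\frac72x^2+\Ord(x^3)$, so it cannot yield a stationary point. Every solution with $y\ge0$ therefore satisfies
\begin{equation}
y=\tfrac{33}{2}x^2+\Ord(x^3),
\end{equation}
which is the relation of Ref.\ \cite{CW}. The strong-$\lambda$ branch of the LL potential, on which $y$ remains near $0.4$ as $x\to0$, is absent.

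\section{Analysis of the All-Orders RBEWS Effective Potential}

\subsection{\em Five Couplants}

The $t$-quark Yukawa, $SU(3)$, $SU(2)$ and $U(1)$ couplants at $\mu=v$ are \cite{EMMS}
\begin{equation}
x=0.0253,\qquad z=0.0329,\qquad r=0.0109,\qquad s=0.00324 .
\end{equation}
The argument below needs only the inequalities $z>r$ and $x>r>s>0$. The one-loop RG functions in Landau gauge are
\begin{gather}
B_x=x\left(\tfrac94x-4z-\tfrac98r-\tfrac{17}{24}s\right),\quad
B_z=-\tfrac72z^2,\quad B_r=-\tfrac{19}{12}r^2,\quad B_s=\tfrac{41}{12}s^2,\\
B_y=6y^2+4Gy-\Delta,\quad G=\tfrac34x-\tfrac9{16}r-\tfrac3{16}s,\quad
\Delta=\tfrac32x^2-\tfrac3{32}(3r^2+2rs+s^2).
\end{gather}
Let $T<2/(7z)$, so that $\phi_0$ is above the QCD pole. The explicit solutions for the gauge couplants obey $\bar z>\bar r>\bar s>0$ on $[-T,0]$. The couplant $\bar x$ stays finite there, because $B_x/x$ is bounded below. At any point where $\bar x=\bar r$ we would have
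\begin{equation}
\frac{d}{d\ell}\log\frac{\bar x}{\bar r}=\tfrac{65}{24}\bar r-4\bar z-\tfrac{17}{24}\bar s<0 ,
\end{equation}
which is incompatible with $\bar x>\bar r$ at $\ell=0$. Hence $\bar x>\bar r$ throughout. It follows that $\Delta>0$, $G>0$ and $Z\ge1$ on $[-T,0]$. Equation (\ref{f}) now gives
\begin{equation}
f'=Z\,[\,6\bar y^2-\Delta(\bar g)\,],
\label{fprime}
\end{equation}
so that $f'<0$ at every zero of $f$.

Consider any $y$, of either sign, whose trajectory is regular on $[-T,0]$. By Eq.\ (\ref{fprime}), $V''''$ has the following property on $[\phi_0,v]$: once negative, it stays negative as $\phi$ increases. If a derivative $h'$ has this property and $h(\phi_0)\ge0$, then $h$ has it too. Indeed, $h(\phi_1)<0$ requires $h'<0$ somewhere below $\phi_1$, and hence everywhere above $\phi_1$. When all $Y_k\ge0$, the property therefore passes in turn to $V'''$, $V''$ and $V'$. But $V'(v)=0$ and $V''(v)>0$ would make $V'$ negative just below $v$ and zero at $v$. We conclude that, {\it for nonnegative boundary values, no value of $y$ satisfies Eq.\ (\ref{min}) with $m_\phi^2>0$}. In particular this holds for the sum (\ref{sum}).

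For $y>0$ we can say how negative the boundary values would have to be. Equation (\ref{fprime}) shows that $f$ is then positive and finite on $[-T,0]$, with $f'\le6f^2$. Hence $f\ge y/(1+6yT)$, and Eq.\ (\ref{slope}) can vanish only if
\begin{equation}
\min_kY_k\le-\frac{y}{1+6yT}\left(\frac{\ee^T}{3}-1\right).
\label{Ybound}
\end{equation}
Take $T=5$, for which $\bar z(-T)\cong0.08$. The value $y=0.0538$ of the 216 GeV solution then requires some $Y_k<-0.99$, whereas the perturbative boundary values are small and positive.

\subsection{\em The Scalar Sector to All Loops}

When only $y$ is retained, no truncation of the RG functions is needed. Suppose that $B\equiv B_y$ is positive on $(0,y]$, so that the couplant flows to zero in the infrared. Then $f(\ell)>0$ for all $\ell\le0$. If the $Y_k$ stay bounded as $\phi_0\to0$, as they do in the absence of terms with dimensionful coefficients, Eq.\ (\ref{slope}) becomes
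\begin{equation}
V'(v)=12\pi^2v^3\int_0^1(1-\xi)^2f(\log\xi)\,d\xi>0 .
\label{nomin}
\end{equation}
There is no stationary point, whatever the higher-loop coefficients may be.

\section{Recursion Relations for the N$^p$LL Potentials}

\subsection{\em The Conditions at Order $p$}

We now turn to the scalar-sector truncations $V_p$ studied in Refs.\ \cite{seven,five,SW}. The RG functions enter only as formal series,
\begin{equation}
B=6y^2+\sum_{j\ge2}B_{j+1}y^{j+1},\qquad G=\sum_{j\ge2}G_jy^j,
\end{equation}
where $j$ counts loops. The coefficients for $j\le5$ are listed in Appendix A. Put $u=6y$, and expand each series in $y$ as $h=\sum_{n\ge0}h_nU_n$ with $U_n=(-1)^nn!\,u^ny$. In this basis Eq.\ (\ref{rge}) gives
\begin{gather}
(-\D h)_n=h_{n-1}+\sum_{j=2}^n\kappa_{n,j}h_{n-j}\qquad(h_{-1}\equiv0),
\label{rec}\\
\kappa_{n,j}=\frac{(-1)^{j+1}}{6^j}\,\big[(n-j+1)B_{j+1}-4G_j\big]\,\frac{(n-j)!}{n!}.
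\label{kappa}
\end{gather}
The perturbative solution is $S=\ee^{\ell\D}a$ with $a=24P(\D)^{-1}U_0$. Define $w_n^{(k)}$ by
\begin{equation}
(-\D)^ka=\sum_nw^{(k)}_nU_n ,
\end{equation}
so that $w^{(k)}_n=0$ for $n<k$ and $w_k^{(k)}=1$. In $\partial_\ell^kS|_{\ell=0}=\D^ka$, the term $U_n$ belongs to the N$^{n-k}$LL sum. The contribution through order N$^p$LL is therefore $yX_k$, where
\begin{equation}
X_k=\sum_{n=k}^{p+k}(-1)^{n-k}w^{(k)}_n\,n!\,u^n .
\label{X}
\end{equation}
These polynomials involve RG coefficients through $p+1$ loops only.

The potential $V_p$ also contains a counterterm $\pi^2K\phi^4$. The condition $V_p'(v)=0$ gives $K=-y(X_0+X_1/4)$. Since $P(D)=D^4+10D^3+35D^2+50D+24$, the remaining conditions in Eqs.\ (\ref{cw}) and (\ref{min}) become
\begin{gather}
E_p(y)\equiv44X_1+35X_2+10X_3+X_4=24,
\label{E}\\
m_p^2=\pi^2v^2y\,(4X_1+X_2).
\label{mass}
\end{gather}
For $p=0$ these are the scalar-sector forms of Eqs.\ (7.11) and (7.12) of Ref.\ \cite{EMMS}. As a check beyond LL order, the coefficient of $y^3$ in $a$ is $72(c_2+c_1\kappa_{2,2})=855/4$, which agrees with $S_2(0)$ of Ref.\ \cite{seven}.

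\subsection{\em A Bound on the Couplant at Each Order}

The departure of the $j$-loop coefficients from sign alternation is measured by
\begin{equation}
\omega_j=\max\big\{0,\ 4|G_j|-(-1)^{j+1}B_{j+1}\big\}.
\label{omega}
\end{equation}
Appendix A shows that $\omega_2=\cdots=\omega_5=0$. Suppose that $p\ge1$ and that $\omega_j=0$ for all $j\le p+1$. Higher coefficients do not enter $V_p$, so we may set them to zero. Then every $\kappa_{n,j}\ge0$, and $-\D$ preserves nonnegativity of coefficients in the basis $U_n$. The series
\begin{equation}
(1+\D)(-\D)^ka=(-\D)^k\prod_{i=2}^4(1+\D/i)^{-1}U_0
\end{equation}
consequently has nonnegative coefficients. By Eq.\ (\ref{rec}), this implies $w_n^{(k)}\ge w_{n-1}^{(k)}$.

Fix $1\le k\le4$, and put $N=p+k$ and $J_n=n!\,u^n$. Summation by parts gives
\begin{equation}
(-1)^pX_k=\sum_{i=k}^N\big(w^{(k)}_i-w^{(k)}_{i-1}\big)R_i,\qquad R_i=\sum_{n=i}^N(-1)^{N-n}J_n .
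\label{parts}
\end{equation}
Pair the terms of $R_i$ from the top. This expresses $R_i$ as a sum of distinct increments $J_n-J_{n-1}$ with $n\ge2$, and possibly one unpaired positive term. Since $J_n/J_{n-1}=nu$ increases with $n$, the sequence $J_n$ decreases only over an initial range, and its negative increments sum to at least $-J_1=-u$. Thus $R_i\ge J_N-J_{N-1}-u$.

Now let $(p+1)u\ge\ee$, so that $Nu/\ee\ge1$. Using $N!\ge\sqrt{2\pi N}(N/\ee)^N$ and $N\ge2$, we obtain
\begin{equation}
R_i\ge\frac{Nu}{\ee}\left[\Big(1-\frac1\ee\Big)\sqrt{2\pi N}-\frac{\ee}{N}\right]>\frac45 .
\end{equation}
The weights in Eq.\ (\ref{parts}) are nonnegative and sum to $w_N^{(k)}\ge1$. Hence $(-1)^pX_k>4/5$ for each $k$, so $(-1)^pE_p>72$ and Eq.\ (\ref{E}) fails. Every positive solution therefore obeys
\begin{equation}
y_p<\frac{\ee}{6(p+1)} .
\label{bound}
\end{equation}
For even $p$ a solution exists, because $E_p(0)=0$. No restriction on the growth of the RG coefficients has been used. For $p\ge19$ the bound lies below the limit $0.0236$ conjectured in Ref.\ \cite{SW}.

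\section{Large-Order Behaviour of the Logarithm Summations}

\subsection{\em Asymptotic Form of the Coefficients}

We now drop the assumption on the signs, and require instead that
\begin{equation}
\sum_{j\ge2}\frac{|B_{j+1}|+4|G_j|}{6^j\,j!}<\infty .
\label{growth}
\end{equation}
The two-loop coefficients give $\kappa_{n,2}=\theta/(n-1)$ with $\theta=1/24$. [If only the one-loop RG functions are kept, everything below holds with $\theta=0$.] For $j\ge3$ we have the telescoping sum
\begin{equation}
\sum_{n\ge j}\frac{(n-j+1)!}{n!}=\frac{1}{(j-2)\,(j-1)!}.
\label{tele}
\end{equation}
Equations (\ref{kappa}), (\ref{growth}) and (\ref{tele}) show that $\varepsilon_n\equiv\sum_{j=3}^n|\kappa_{n,j}|$ is summable over $n$.

Let $\sigma^{(i)}=(\D+i)^{-1}U_0$. By Eq.\ (\ref{rec}),
\begin{equation}
i\,\sigma_n^{(i)}=\sigma_{n-1}^{(i)}+\sum_{j=2}^n\kappa_{n,j}\sigma_{n-j}^{(i)}\quad(n\ge1),\qquad\sigma^{(i)}_0=1/i .
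\label{sigma}
\end{equation}
Partial fractions of $24(-D)^k/P(D)$ give, for $n\ge1$ and $0\le k\le4$,
\begin{equation}
w_n^{(k)}=4\sigma_n^{(1)}-12\cdot2^k\sigma_n^{(2)}+12\cdot3^k\sigma_n^{(3)}-4\cdot4^k\sigma_n^{(4)} .
\label{pf}
\end{equation}
Consider first $i\ge2$. Since $\sum_j|\kappa_{n,j}|\to0$, Eq.\ (\ref{sigma}) shows that for large $n$ the modulus $|\sigma_n^{(i)}|$ cannot exceed the largest of its predecessors. The sequence is therefore bounded. It then satisfies $|\sigma_n^{(i)}|\le\frac12|\sigma_{n-1}^{(i)}|+o(1)$, and so tends to zero.

For $\sigma_n\equiv\sigma_n^{(1)}$, put $M_n=\max_{m\le n}|\sigma_m|$ and $\Pi_n=\prod_{m=2}^n(1+\kappa_{m,2})$. The ratio $\Pi_n/n^\theta$ has a positive limit. Equation (\ref{sigma}) implies
\begin{equation}
|\sigma_n-\sigma_{n-1}|\le(\kappa_{n,2}+\varepsilon_n)M_{n-1},
\label{step}
\end{equation}
so that $M_n=\Ord(\Pi_n)$. We use Eq.\ (\ref{step}) to replace $\sigma_{n-2}$ by $\sigma_{n-1}$ in the $j=2$ term of Eq.\ (\ref{sigma}), and find
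\begin{equation}
\sigma_n=(1+\kappa_{n,2})\sigma_{n-1}+\Ord(d_nM_{n-1}),\qquad d_n=n^{-2}+\varepsilon_{n-1}+\varepsilon_n .
\label{refined}
\end{equation}
The increments of $\sigma_n/\Pi_n$ are thus $\Ord(d_n)$, which is summable. Hence $C=\lim_{n\to\infty}\sigma_n/n^\theta$ exists, and Eq.\ (\ref{pf}) yields
\begin{equation}
w_n^{(k)}=n^\theta\,[\,4C+o(1)\,],\qquad0\le k\le4 .
\label{w}
\end{equation}
The constant $C$ is the same for all five values of $k$. It is the only way in which three-loop and higher coefficients enter the leading behaviour.

\subsection{\em Positivity of $C$}

It remains to exclude the exact cancellation $C=0$. Equations (\ref{kappa}) and (\ref{omega}) give $\kappa_{n,j}\ge-\omega_j6^{-j}(n-j+1)!/n!$. By Eq.\ (\ref{tele}), the moduli of all the negative $\kappa_{n,j}$ sum to at most
\begin{equation}
\nu=\sum_{j\ge6}\frac{\omega_j}{6^j\,(j-2)\,(j-1)!}.
\label{nu}
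\end{equation}
Suppose that $\nu<1$. Assume inductively that $\sigma_0,\ldots,\sigma_{n-1}$ are positive, and let $\sigma_m=M_{n-1}$ be the largest of them. Summing Eq.\ (\ref{sigma}) from $m+1$ to $n$ gives
\begin{equation}
\sigma_n=\sigma_m+\sum_{l=m+1}^n\sum_{j=2}^l\kappa_{l,j}\sigma_{l-j}\ge(1-\nu)M_{n-1}>0 .
\end{equation}
Thus all $\sigma_n$ are positive, and $M_n\le\sigma_n/(1-\nu)$. Equation (\ref{refined}) now says that successive values of $\sigma_n/\Pi_n$ have positive ratios $1+\Ord(d_n)$. The product of these ratios converges to a positive number. We conclude that
\begin{equation}
\nu<1\quad\Longrightarrow\quad C>0 .
\end{equation}

Both Eq.\ (\ref{growth}) and $\nu<1$ hold in each of the following cases:
\begin{itemize}
\item[1)] The series $B$ and $G$ are cut off at five loops or fewer. Then $\nu=0$.
\item[2)] The five-loop minimal-subtraction functions are converted to $B$ and $G$ with no further truncation. Then $\nu<1/2$, as shown in Appendix A.
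\item[3)] The higher coefficients have arbitrary signs and satisfy
\begin{equation}
|B_{j+1}|+4|G_j|\le2\cdot4^j\,j!\qquad(j\ge6).
\label{simple}
\end{equation}
Then $\nu\le3\sum_{j\ge6}(2/3)^j=64/81$.
\end{itemize}

\section{Extraction of $m_\phi$ from the N$^p$LL Effective Potentials}

We assume Eq.\ (\ref{growth}) and $C\ne0$, and introduce the variable $\eta=pu=6py$. By Eq.\ (\ref{w}), each $X_k$ is a truncated alternating factorial series. Such series are estimated in Appendix B, uniformly over all $u>0$. For $1\le k\le4$ and $p\to\infty$, the result is that $X_k=\Ord(1/p)$ when $\eta\le2$, and
\begin{gather}
X_k=A_p(\eta)\,\eta^k\,[1+o(1)]+\Ord(1/p)\qquad(\eta\ge2),
\label{Xas}\\
A_p(\eta)=4(-1)^pC\,p^\theta\,p!\left(\frac\eta p\right)^p\frac{\eta}{1+\eta}.
\end{gather}
Here we have used $(p+k)!\,u^{p+k}=p!\,u^p\eta^k[1+o(1)]$. The four leading terms in Eq.\ (\ref{E}) have the same sign and cannot cancel. For $\eta\ge2$ we therefore have
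\begin{equation}
E_p=A_p(\eta)\,Q(\eta)\,[1+o(1)]+\Ord(1/p),\qquad Q(\eta)=\eta(\eta+4)(\eta^2+6\eta+11).
\label{Eas}
\end{equation}

If $(-1)^pC<0$, then $E_p\le\Ord(1/p)$ for all $y>0$, and for large $p$ there is no positive solution of $E_p=24$.

If $(-1)^pC>0$, then for large $p$ the polynomial $E_p$ rises from $E_p(0)=0$ to $+\infty$, so a solution exists. Every positive solution has $\eta>2$ and
\begin{equation}
A_p(\eta)\,Q(\eta)=24+o(1).
\label{root}
\end{equation}
Appendix B also applies with $w_n^{(k)}$ replaced by $nw_n^{(k)}$. It gives $y\,dE_p/dy=24p\,[1+o(1)]>0$ at every positive solution. Two consecutive roots of a polynomial cannot both have positive slope, so the solution is unique.

To locate it, we take the logarithm of Eq.\ (\ref{root}) and use Stirling's formula:
\begin{equation}
p\log\frac\eta\ee+\Big(\theta+\frac12\Big)\log p+\log\frac{\eta\,Q(\eta)}{1+\eta}=\Ord(1).
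\end{equation}
The last logarithm is positive for $\eta\ge2$, so $\eta$ is bounded above. That logarithm is then itself $\Ord(1)$, and
\begin{equation}
y_p=\frac{\ee}{6p}\left[1-\Big(\theta+\frac12\Big)\frac{\log p}{p}+\Ord\Big(\frac1p\Big)\right].
\label{yp}
\end{equation}
Finally, Eqs.\ (\ref{Xas}) and (\ref{root}) give $X_k\to24\,\ee^k/Q(\ee)$. The constant $C$ has dropped out. Substitution into Eq.\ (\ref{mass}) yields
\begin{equation}
m_p^2=\frac{24\pi^2v^2y_p}{\ee^2+6\ee+11}\,[1+o(1)]
=\frac{4\pi^2\ee}{\ee^2+6\ee+11}\,\frac{v^2}{p}\,[1+o(1)].
\label{mp}
\end{equation}

In each of the three cases of Section 6.2 we have $C>0$, and we have established the following:
\begin{itemize}
\item[1)] For all sufficiently large odd $p$ there is no solution with $y>0$. The failures found at $p=1$ and $3$ \cite{seven,five} thus recur at large order.
\item[2)] For all sufficiently large even $p$ there is exactly one such solution. It is a local minimum, and its couplant and mass tend to zero according to Eq.\ (\ref{main}). In particular, the constant $\ee/6$ in the bound (\ref{bound}) cannot be lowered.
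\item[3)] The ratio of $y_p$ to the couplant $m_p^2/8\pi^2v^2$ of conventional symmetry breaking, which is about $5.5$ at LL order, tends to $(\ee^2+6\ee+11)/3\cong11.6$.
\end{itemize}
If $C$ were negative, the same statements would hold with even and odd orders interchanged.

The conclusions also apply to the averaged potentials $\frac12(V_p+V_{p-1})$, from which the 141 GeV estimate was obtained \cite{SW}. Since $(p-1)!\,u^{p-1}=p!\,u^p/\eta$, averaging multiplies $A_p$ in Eq.\ (\ref{Xas}) by $\frac12(1-1/\eta)$. This factor lies between $1/4$ and $1/2$ for $\eta\ge2$, and leaves Eqs.\ (\ref{yp}) and (\ref{mp}) unchanged.

\section{Discussion}

\subsection{\em Comparison with the Published Sequence}

The limit (\ref{main}) depends only on the one-loop coefficient of $B$ and on the polynomial $P$. This suggests that the published decrease of the Higgs mass owes little to the higher-loop RG coefficients. With $B=6y^2$ and $G=0$ we have $w_n^{(k)}=c_{n-k}$, and
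\begin{equation}
X_k=\sum_{n=0}^p(-1)^nc_n\,(n+k)!\,(6y)^{n+k}.
\label{oneloop}
\end{equation}
Table \ref{tab} lists positive roots of Eq.\ (\ref{E}) for these polynomials, which can be checked by direct substitution. The masses agree with the published ones to about 3 GeV. They pass the proposed limit of 124 GeV between $p=10$ and $p=12$.

\begin{table}[htb]
\centering
\begin{tabular}{l|ccccccc}
$p$&0&2&4&6&8&10&12\\ \hline
$y_p$ from Eq.\ (\ref{oneloop})&0.0541&0.0434&0.0374&0.0327&0.0288&0.0257&0.0232\\
$y_p$ of Refs.\ \cite{five,SW}&0.0541&0.0423&0.0359&0.0312&&&\\ \hline
$m_p$ from Eq.\ (\ref{oneloop})&221&188&168&153&140&130&122\\
$m_p$ of Ref.\ \cite{SW}&221&&165&150&141&&
\end{tabular}
\caption{Scalar-sector couplants and masses (in GeV) from the one-loop RG functions, compared with published higher-loop values. The published entries at $p=6$ and $8$ are estimates.}
\label{tab}
\end{table}

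\subsection{\em Origin of the Large-Couplant Minimum}

Equation (\ref{sum}) averages a running couplant over lower scales. Expanding such an average in the couplant at a fixed scale produces factorial growth, by the mechanism familiar from renormalons \cite{Beneke}. Here the terms $n!\,(6y)^n$ are smallest near $n=1/(6y)$, and they return to order unity near $n=\ee/(6y)$. Equation (\ref{yp}) places the solution at this second point, where the last retained terms have grown large enough to compete with the tree potential.

The counterterm shows the same effect. Equation (\ref{Xas}) also holds for $X_0-1$, with $k=0$, and therefore
\begin{equation}
\frac{K}{y_p}=-X_0-\frac{X_1}{4}\ \longrightarrow\ -1-\frac{6}{\ee\,(\ee^2+6\ee+11)}\cong-1.06 .
\end{equation}
Although Eq.\ (\ref{cw}) makes $K$ formally of order $y^{p+2}$, at the solution it remains as large as the tree term. The decrease of $y_p$ with $p$ is thus no indication that the expansion is becoming more reliable.

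\subsection{\em Scope of the Results}

We have not proved the conditions of Section 6 for the exact RG functions. The instanton estimate for the $j$-loop minimal-subtraction coefficients, in our normalization, is $(3/2)^jj!$ times a power of $j$, with alternating signs \cite{KP}. Renormalon dominance, the alternative examined in Refs.\ \cite{DM,Shalaby}, would give the rate $3^jj!$. Either rate is compatible with Eq.\ (\ref{growth}). The five-loop coefficients, and the six- and seven-loop estimates of Ref.\ \cite{SW}, are below one seventh of the right-hand side of Eq.\ (\ref{simple}). The unconditional content of Section 7 is that a limit of 124 GeV, or any other positive limit, requires either a violation of Eq.\ (\ref{growth}) or the exact cancellation $C=0$.

We have used the scheme conversion of Refs.\ \cite{seven,five,SW}, because it defines the published sequence. It consists of a rescaling of $\mu$. A further finite redefinition of $y$ and $\phi$ would change the higher RG coefficients and define a different sequence, for which the conditions of Sections 5 and 6 would have to be checked again. Equation (\ref{nomin}) does not depend on this choice.

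Like the extrapolation of Ref.\ \cite{SW}, the law (\ref{main}) concerns the scalar sector. For the two gauge theories our results are those of Sections 3 and 4.1, which include all orders of logarithms but use the one-loop RG functions of Ref.\ \cite{EMMS}. They do not constrain models in which additional bosons reverse the sign of $\Delta$, where radiative breaking can occur at small couplant as it does in MSED.

\section*{Appendix A: Five-Loop RG Coefficients}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The five-loop minimal-subtraction functions of the $O(4)$ theory \cite{Kleinert}, as quoted in Refs.\ \cite{EMMS,seven}, are
\begin{gather}
\tilde\beta=6y^2-\tfrac{39}{2}y^3+187.85y^4-2698.3y^5+47975y^6,
\label{msb}\\
\tilde\gamma=\tfrac38y^2\left[1-\tfrac32y+\tfrac{195}{16}y^2-132.9y^3\right].
\label{msg}
\end{gather}
The conversion to the CW scheme divides both by $1-\tilde\beta/2y$ \cite{FJ,seven}. Equation (\ref{rge}) then gives $B=\tilde\beta/H$ and $G=\tilde\gamma/H$, where
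\begin{equation}
H=1-\frac{\tilde\beta}{2y}+\tilde\gamma=1-3y+10.125y^2-94.49y^3+1353.7y^4-24037y^5 .
\end{equation}
Expanding these ratios, we find
\begin{gather}
B=6y^2-\tfrac32y^3+122.6y^4-1748y^5+3.322\times10^4y^6+\ldots,\\
G=\tfrac38y^2+\tfrac9{16}y^3+2.46y^4-12.7y^5+\ldots\ .
\end{gather}
Thus $(-1)^{j+1}B_{j+1}\ge4|G_j|$ for $2\le j\le5$, with exact equality at $j=2$.

Suppose now that the polynomials (\ref{msb}) and (\ref{msg}) are taken as input and the ratios are kept to all orders. On the disc $|y|\le1/12$, the triangle inequality gives $|H-1|<0.54$ and $\max|\tilde\beta/y|+4\max|\tilde\gamma|<1.09$. Cauchy's inequality then implies $|B_{j+1}|+4|G_j|<2.4\cdot12^j$. Equation (\ref{growth}) follows, and
\begin{equation}
\nu<2.4\sum_{j\ge6}\frac{2^j}{(j-2)\,(j-1)!}<\frac12 .
\end{equation}

\section*{Appendix B: Uniform Estimate of a Truncated Factorial Series}
\renewcommand{\theequation}{B.\arabic{equation}}
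\setcounter{equation}{0}

Let $w_n=Wn^b[1+o(1)]$ with $W\ne0$ and $b\ge0$, and put
\begin{equation}
F_N=\sum_{n=1}^N(-1)^{N-n}w_n\,n!\,u^n,\qquad\chi=Nu .
\end{equation}
The inequality $n!\le\ee\sqrt n\,(n/\ee)^n$ gives $n!\,u^n\le u\,n^{3/2}(nu/\ee)^{n-1}$. Since $5/2<\ee$, it follows that
\begin{equation}
\sum_{n\ge1,\ nu\le5/2}|w_n|\,n!\,u^n\le{\rm const}\cdot u\sum_{n\ge1}n^{b+3/2}\Big(\frac{5}{2\ee}\Big)^{n-1}=\Ord(u).
\label{early}
\end{equation}
In particular, $F_N=\Ord(1/N)$ uniformly for $0<\chi\le5/2$.

For $\chi\ge2$ we divide the sum into an early part, $n\le3N/4$, and a late part. If $\chi\le3$, the early terms have $nu\le9/4$, and Eq.\ (\ref{early}) bounds their total by $\Ord(1/N)$. If $\chi\ge3$, consider the sum of their moduli divided by $N!\,u^N$. This ratio decreases with $u$, so it is at most its value at $\chi=3$. That value tends to zero, because $N!\,(3/N)^N\to\infty$.

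The late term with $n=N-i$, divided by $WN^bN!\,u^N$, equals
\begin{equation}
(-1)^i\,\frac{w_{N-i}}{WN^b}\,\prod_{l=0}^{i-1}\frac{1}{(N-l)u}.
\end{equation}
Each factor $(N-l)u$ exceeds $3/2$, so this expression is bounded by a constant times $(2/3)^i$. For fixed $i$ it differs from $(-1/\chi)^i$ by $o(1)$, uniformly in $\chi\ge2$. By dominated convergence the normalized late part is $\chi/(1+\chi)+o(1)$. As $\chi/(1+\chi)\ge2/3$, the error is also a relative one. Hence, uniformly for $\chi\ge2$,
\begin{equation}
F_N=WN^b\,N!\,u^N\,\frac{\chi}{1+\chi}\,[1+o(1)]+\Ord(1/N).
\end{equation}
In Section 7 we take $N=p+k$, so that $X_k=(-1)^pF_N$. The range $\eta\ge2$ lies within $\chi\ge2$, and for $p\ge16$ the range $\eta\le2$ lies within $\chi\le5/2$.

\end{document}
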